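\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\divdim}{divdim}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\lk}{lk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Orthants and fillings in right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short combinatorial proof of the sharp filling bounds of Abrams,
Brady, Dani, Duchin, and Young: the $k$-dimensional divergence of a
right-angled Artin group lies between $r^{k+1}$ and $r^{2k+2}$, the $k$-th
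order Dehn function of a Bestvina--Brady group is at most $l^{(2k+2)/k}$, and
all three bounds are attained. The proof rests on writing a cube as an
alternating sum of {\em orthants}, one at each corner. This turns the problem of
moving a filling into a problem in the link of a vertex. The same corner
calculation shows that one family of cycles attains both upper bounds.
\end{abstract}

\maketitle

\section{Introduction}

A right-angled Artin group (RAAG) acts on a CAT(0) cube complex, where cycles
can be filled as efficiently as in Euclidean space. Fillings become more
expensive when they are confined to part of the complex. If they must stay
outside a large ball, their cost is measured by the {\em higher divergence
functions}, which originate in work of Brady and Farb \cite{BF}. If they must
stay near a level set of the height function, it is measured by the {\em higher
Dehn functions} of a Bestvina--Brady group \cite{BB}.

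Abrams, Brady, Dani, Duchin, and Young \cite{ABDDY} found the worst case in both
settings. For a RAAG $A$ and its Bestvina--Brady subgroup $H$, they proved that
$$r^{k+1}\preceq \Div^k(A)\preceq r^{2k+2}
\qquad\text{and}\qquad \delta^k_H(l)\preceq l^{2(k+1)/k}$$
whenever these functions are defined. Free abelian groups attain the lower
bound, and their {\em orthoplex groups} attain both upper bounds. In this paper
we reprove all of these statements (Theorems~\ref{thm:bb}, \ref{thm:bbsharp},
and~\ref{thm:div}), starting from the identity
$$[0,1]=[0,\infty)-[1,\infty).$$

{\em Upper bounds} are obtained in \cite{ABDDY} from two pushing maps. Each is
built by deleting neighborhoods of vertices, extending a Lipschitz map cell by
cell over what remains, and then extending across the holes. We need none of
these constructions. By the identity above, every cubical chain is a sum of
ascending orthants, indexed by chains in the ascending links of its vertices.
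Away from the boundary of the chain, these link chains are cycles. We fill them
in the links and slice the resulting orthants at the desired level
(\S\ref{sec:push}). One argument handles both the height and the distance from
the basepoint.

{\em Sharpness} is proved in \cite{ABDDY} by performing surgery on a filling,
pushing it into a level set, and controlling cancellation in the image. Two
further retractions then transfer the estimate to divergence. We instead bound
the size of an arbitrary filling outside a ball, by a telescoping sum
(\S\ref{sec:bb}). The level set at height $r$ lies outside the ball of radius
$r$, so this one estimate gives both sharpness theorems
(\S\S\ref{sec:bb}--\ref{sec:div}).

Several ingredients come from earlier work. The plan of filling first and
pushing afterwards, the use of outward orthants and of folded links, and the
orthoplex groups with their flats are all due to \cite{ABDDY}. Our slices are
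cubical counterparts of the scaled links in that paper. For a single cube, the
orthant formula is the polar decomposition of Lawrence and Varchenko
\cite{Law,Var}. Comparisons between the chains of the cube complex and those of
the defining flag complex also underlie the homology computations in
\cite{DL,LS}. For $k=1$, the quartic upper bound for Bestvina--Brady groups is
due to Dison \cite{Dison} and the first quartic examples to Brady \cite{BRS}.
Pushing maps were adapted to groups of type $FP_2$ in \cite{BKS}, and the
classical Dehn functions of Bestvina--Brady groups are classified in
\cite{CGM}. Weis \cite{Weis} pushes cellular chains in more general cube
complexes one level at a time, and obtains polynomial bounds by a probabilistic
argument under density hypotheses on the links. Orthants let us cross all the
levels at once.

As in the theorems of \cite{ABDDY}, all filling functions here are homological.
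We do not revisit that paper's remarks on homotopical variants or its separate
classification of $\Div^0$. We use none of its lemmas. The only quantitative
results we quote are the two classical ones in \S\ref{sec:classical}, which
it also uses.

\section{Filling functions and background on RAAGs}

Chains have integer coefficients and are finite unless we say otherwise. The
norm $\|\beta\|$ of a cellular chain is the sum of the absolute values of its
coefficients. Homology is reduced, and a nonempty space is {\em $k$-acyclic} if
its homology vanishes in degrees at most $k$. We write $\N=\{0,1,2,\dots\}$.

\subsection{The groups}

Let $L$ be a finite nonempty flag complex. The RAAG $A$ is generated by the
vertices of $L$, with adjacent vertices commuting. Let $X$ be the universal
cover of its Salvetti complex, and let $n=\dim X$. This is a CAT(0) cube complex
with vertex set $A$; see \cite{Charney}. For each simplex $\sigma$ of $L$, the
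cosets of the free abelian group $\langle\sigma\rangle$ span the {\em standard
flats}.

A {\em letter} is a generator or the inverse of one. The link of each vertex of
$X$ is the complex $S(L)$ whose simplices are the sets of letters
$\{v_1^{\pm1},\dots,v_j^{\pm1}\}$, where $\{v_1,\dots,v_j\}$ is a simplex of $L$
and one sign is chosen for each $v_i$.

Word length $|\cdot|$ and the {\em height} homomorphism $h\colon A\to\Z$, which
sends each generator to $1$, extend affinely over cubes. Then $|x|$ is the
$\ell^1$ distance from the identity $e$ to $x$, and $h(x)\le|x|$. Put
$B_r=\{x:|x|<r\}$. The {\em Bestvina--Brady group} is $H=\ker h$. It has type
$FP_{k+1}$ if and only if $L$ is $k$-acyclic \cite{BB}; recall that type
$F_{k+1}$ implies type $FP_{k+1}$.

\subsection{Dehn functions and divergence}

Let $k\ge1$, and let a group $G$ act freely and cocompactly on a $k$-acyclic
cell complex. Then $\delta^k_G(l)$ is the least number such that every cellular
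$k$-cycle of norm at most $l$ bounds a chain of norm at most $\delta^k_G(l)$.
We write $\varphi\preceq\psi$ if $\varphi(l)\le C\psi(Cl+C)+Cl+C$ for some $C$,
and $\varphi\asymp\psi$ if this holds in both directions. Up to $\asymp$, the
function $\delta^k_G$ does not depend on the complex \cite[Theorem~3.5]{HM}.

For divergence we follow \cite[\S2.2]{ABDDY}. A chain in $X$ is {\em
$r$-avoidant} if it misses $B_r$. We have $k\le\divdim(A)$ when there is a
$\rho\in(0,1]$ such that, for all $r$, every $r$-avoidant cycle of dimension at
most $k$ bounds a $\rho r$-avoidant chain. For $k\ge1$, let
$\ddiv^k_{\rho,\alpha}(r)$ be the supremum, over $r$-avoidant Lipschitz
$k$-cycles of mass at most $\alpha r^k$, of the infimal mass of a
$\rho r$-avoidant Lipschitz filling. For $k=0$, use instead pairs of points with
$|x|=|y|=r$ and paths joining them; here $\alpha$ plays no role.

The divergence $\Div^k(A)$ is this family of functions, and it is compared with
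powers of $r$ as $r\to\infty$. To show $\Div^k(A)\preceq r^p$, it suffices to
find one $\rho$ such that $\ddiv^k_{\rho,\alpha}(r)=O(r^p)$ for each $\alpha$.
To show $\Div^k(A)\succeq r^p$, it suffices to find one $\alpha$ such that
$r^p=O(\ddiv^k_{\rho,\alpha}(r))$ for each $\rho$.

\subsection{Two classical results}\label{sec:classical}

From now on, $C$ denotes a constant that depends only on $L$ and $k$ and may
change from line to line. The first result serves only to pass between
Lipschitz and cubical chains.

\begin{theorem}[Deformation {\cite{FF}, \cite[\S10.3]{ECHLPT}}]\label{thm:ff}
If $z$ is a Lipschitz $k$-cycle in $X$, then $z=z'+\partial q$ for a cubical
cycle $z'$ and a Lipschitz chain $q$ with $\|z'\|+\mass q\le C\mass z$. If
$\beta$ is a Lipschitz $(k+1)$-chain with cubical boundary, there is a cubical
chain $\beta'$ with $\partial\beta'=\partial\beta$ and
$\|\beta'\|\le C\mass\beta$. In both cases the new chains lie in the smallest
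subcomplex containing the given one, so they are $(r-n)$-avoidant if it is
$r$-avoidant.
\end{theorem}

The second is the isoperimetric inequality for CAT(0) spaces, put in cubical
form by means of the first.

\begin{theorem}[Euclidean isoperimetry \cite{Gromov,Wenger}]\label{thm:iso}
For $k\ge1$ there is a constant $m$ such that every cubical $k$-cycle $z$ in $X$
bounds a cubical chain of norm at most $m\|z\|^{(k+1)/k}$.
\end{theorem}

\section{Pushing with orthants}\label{sec:push}

In this section all chains in $X$ are cubical, and $f$ is any one of the
functions $h$, $-h$, and $|\cdot|$.

\subsection{Corners and orthants}

For an ordered simplex $s=(s_1,\dots,s_j)$ of $S(L)$, possibly empty, write
$s^x=s_1^{x_1}\cdots s_j^{x_j}$ for $x\in\Z^j$. Let $[g;s]$ be the oriented cube
spanned by the edges from $g$ to $gs_1,\dots,gs_j$. Thus
\begin{equation}\label{eq:bdry}
\partial[g;s]=\sum_{i=1}^j(-1)^{i-1}
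\bigl([gs_i;s\setminus s_i]-[g;s\setminus s_i]\bigr).
\end{equation}

Call a letter $a$ {\em ascending} at $g$ if $f(ga)>f(g)$. These letters span the
{\em ascending link} $L_g\subset S(L)$. For $f=h$ it is $L$, and for $f=-h$ it
is a copy of $L$. On a standard flat, $f$ is a constant plus $\sum x_i$,
$-\sum x_i$, or $\sum|x_i|$. (In the last case, place the origin at the shortest
element of the coset.) This has three consequences.
\begin{itemize}
\item Each cube is $\pm[p;s]$, where $p$ is its lowest vertex and $s\in L_p$. We
call $f(p)$ the {\em level} of the cube.
\item If $s\in L_g$ and $x\in\N^j$, then $f(gs^x)=f(g)+\sum x_i$.
\item If a letter is not ascending at $g$, its inverse is. Inverting all such
letters gives a simplicial retraction $\phi_g\colon S(L)\to L_g$, the {\em
fold}.
\end{itemize}

Define the {\em corner map} $c_g$, from $j$-chains of $X$ to augmented
$(j-1)$-chains of $L_g$, by setting $c_g[g;s]=\phi_g(s)$ and letting $c_g$
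vanish on cubes that do not contain $g$. In the other direction, send a simplex
$s\in L_g$ to the {\em orthant}
$$O_g(s)=\sum_{x\in\N^j}[gs^x;s],$$
and extend linearly. An orthant is in general an infinite chain, but $\partial$
and $c_g$ make sense on infinite chains because $X$ is locally finite.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.55]
\fill[gray!35] (0,0) rectangle (1,1);
\fill[gray!35] (3,0) rectangle (5.5,2.5);
\fill[gray!35] (8,0) rectangle (9.5,2.5);
\fill[gray!35] (11,1) rectangle (13.5,2.5);
\fill[gray!35] (16,1) rectangle (17.5,2.5);
\foreach \s in {0,3,7,11,15} {\draw (\s,0) rectangle (\s+1,1);}
\node at (2,.5) {$=$}; \node at (6.25,.5) {$-$};
\node at (10.25,.5) {$-$}; \node at (14.25,.5) {$+$};
\end{tikzpicture}
\caption{A square is an alternating sum of four ascending quadrants.}
\end{figure}

\begin{lemma}[Orthant decomposition]\label{lem:orth}
We have $\partial c_g=-c_g\partial$ and $\partial O_g=-O_g\partial$. Every
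finite $j$-chain $\beta$ satisfies
$$\beta=\sum_{g\in A}O_g(c_g\beta)\qquad\text{and}\qquad
\sum_{g\in A}\|c_g\beta\|\le2^j\|\beta\|.$$
\end{lemma}

\begin{proof}
The faces in \eqref{eq:bdry} that contain $g$ are the $[g;s\setminus s_i]$, and
$\phi_g$ is simplicial. This gives the first identity. For the second, sum
\eqref{eq:bdry} over the cubes of an orthant. The $i$th term telescopes to
$-(-1)^{i-1}O_g(s\setminus s_i)$.

For the remaining claims we may take $\beta=[p;s]$ with $s\in L_p$. Its vertices
are the $ps^\epsilon$ with $\epsilon\in\{0,1\}^j$. To base the cube at
$ps^\epsilon$, we invert $|\epsilon|=\sum\epsilon_i$ letters, and each inversion
reverses the orientation. The fold inverts these letters again, so
\begin{equation}\label{eq:corner}
c_{ps^\epsilon}[p;s]=(-1)^{|\epsilon|}s.
\end{equation}
The norm bound follows. Finally,
$\sum_\epsilon(-1)^{|\epsilon|}O_{ps^\epsilon}(s)=[p;s]$ is the product of $j$
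copies of the identity $[0,\infty)-[1,\infty)=[0,1]$.
\end{proof}

\subsection{Slicing and pushing}

For a possibly infinite $j$-chain $\beta$ and an integer $t$, let $\beta_{<t}$
be the part of $\beta$ on cubes of level less than $t$. Define the {\em slice}
$$\langle\beta,t\rangle=\partial(\beta_{<t})-(\partial\beta)_{<t}.$$
A $j$-cube has $j$ lower faces at its own level and $j$ upper faces one level
higher. Hence only cubes of level $t-1$ contribute to the slice, and each
contributes its $j$ upper faces. In particular, the slice consists of cubes of
level $t$.

\begin{theorem}[Pushing a chain]\label{thm:push}
Let $k\ge0$, and suppose that every $L_g$ is $k$-acyclic. Let $\beta$ be a
$(k+1)$-chain in $\{f\ge t-D\}$ with boundary in $\{f\ge t\}$, where $t\in\Z$
and $D\ge0$. Then there is a chain $\beta^*$ of cubes of level $t$ such that
$$\partial\beta^*=\partial(\beta_{<t})\qquad\text{and}\qquad
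\|\beta^*\|\le CD^{k+1}\|\beta\|.$$
In particular, $\beta-\beta_{<t}+\beta^*$ fills $\partial\beta$ in $\{f\ge t\}$.
\end{theorem}

\begin{proof}
If $f(g)<t$, then $\partial c_g\beta=-c_g\partial\beta=0$. So
$c_g\beta=-\partial d_g$ for a $(k+1)$-chain $d_g$ in $L_g$. We can arrange that
$\|d_g\|\le C\|c_g\beta\|$: there are finitely many subcomplexes $L_g$ of
$S(L)$, and in each we fill a basis of the $k$-cycles and extend linearly. Put
$$U=\sum_{f(g)<t}O_g(d_g),\qquad\text{so that}\qquad
\partial U=\sum_{f(g)<t}O_g(c_g\beta).$$
Orthants based in $\{f\ge t\}$ stay there, so Lemma~\ref{lem:orth} gives
$(\partial U)_{<t}=\beta_{<t}$. Let $\beta^*=-\langle U,t\rangle$. Then
$\beta_{<t}-\beta^*=\partial(U_{<t})$ is a cycle, as required.

Each orthant in $U$ has dimension $k+2$ and is based at a vertex $g$ of $\beta$.
Its cubes of level $t-1$ correspond to the $x\in\N^{k+2}$ with
$\sum x_i=t-1-f(g)<D$, and there are at most $D^{k+1}$ of these. Therefore
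$\|\beta^*\|\le(k+2)D^{k+1}\sum\|d_g\|\le CD^{k+1}\|\beta\|$.
\end{proof}

For $f=|\cdot|$ we can always take $D=t$. For $f=\pm h$ we bound $D$ by the
usual filling radius argument (compare \cite{Gromov}).

\begin{lemma}[Minimal fillings are shallow]\label{lem:depth}
Let $k\ge1$ and $t\in\Z$. If $\beta$ is a filling of least norm in $X$ of a
$k$-cycle in $\{f\ge t\}$, then $\beta$ lies in
$\{f\ge t-C\|\beta\|^{1/(k+1)}\}$.
\end{lemma}

\begin{proof}
For $i\in\N$, let $V_i=\|\beta_{<t-i}\|$. The chain $\beta_{<t-i}$ is a least
filling of its boundary $\langle\beta,t-i\rangle$, which has norm at most
$(k+1)(V_i-V_{i+1})$. Theorem~\ref{thm:iso} gives
$V_i^{k/(k+1)}\le C(V_i-V_{i+1})$. Whenever $V_i>0$, concavity then gives
$$V_i^{1/(k+1)}-V_{i+1}^{1/(k+1)}\ge
\frac{V_i-V_{i+1}}{(k+1)V_i^{k/(k+1)}}\ge\frac1C.$$
So at most $C\|\beta\|^{1/(k+1)}$ of the $V_i$ are nonzero.
\end{proof}

\section{Fillings in Bestvina--Brady groups}\label{sec:bb}

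Chains in this section are again cubical. Let $N$ be the union of the cubes
contained in $h^{-1}([0,n])$. The group $H$ acts freely and cocompactly on $N$.

\begin{theorem}[Upper bound for kernels]\label{thm:bb}
If $k\ge1$ and $H$ has type $F_{k+1}$, or just type $FP_{k+1}$, then
$\delta^k_H(l)\preceq l^{2(k+1)/k}$.
\end{theorem}

\begin{proof}
The ascending links of $h$ and $-h$ are copies of $L$, which is $k$-acyclic. Let
$z$ be a cycle in $N$ of dimension at most $k$, and let $\beta$ be a filling of
least norm in $X$. No cube reaches both below height $0$ and above height $n$.
Apply Theorem~\ref{thm:push} with $(f,t)=(h,0)$ to replace the cubes of $\beta$
that reach below $0$, and with $(f,t)=(-h,-n)$ to replace those that reach above
$n$. All the new cubes lie in $N$, so we obtain a filling of $z$ in $N$. Thus
$N$ is $k$-acyclic and can be used to compute $\delta_H^k$.

If $z$ has dimension $k$, Lemma~\ref{lem:depth} allows
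$D=C\|\beta\|^{1/(k+1)}$ in both applications. The new filling then has norm at
most $C\|\beta\|^2$, and $\|\beta\|\le m\|z\|^{(k+1)/k}$.
\end{proof}

We now turn to the examples introduced in \cite{ABDDY}.

\begin{definition}[Orthoplex groups]
For $k\ge0$, the group $A$ is a {\em $k$-orthoplex group} if $L$ triangulates a
$(k+1)$-ball with boundary $\partial L=\{a_0,b_0\}*\dots*\{a_k,b_k\}$, and some
$(k+1)$-simplex $\sigma$ of $L$ is disjoint from $\partial L$.
\end{definition}

These exist for every $k$. Take the cone on the join above, and subdivide in
turn the edges from the apex to $a_0,\dots,a_k$. Subdividing an edge preserves
the flag condition, and the apex and the new vertices span $\sigma$.

Fix a $k$-orthoplex group, and let $f=h$ for the rest of the section. The
boundary map is injective on $(k+1)$-chains of $L$, so the fundamental chain
$[L]$ is the only filling of $[\partial L]$. It follows that $a_i$ and $b_i$ are
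not adjacent, since otherwise the join of the edge $a_ib_i$ with the other pairs
would be a filling that omits $\sigma$. So each $\langle a_i,b_i\rangle$ is
free, and $X$ contains the product of the Cayley trees of these groups.

In the $i$th tree, let $\gamma_i$ be the line formed by the rays
$a_ib_ia_i\cdots$ and $b_ia_ib_i\cdots$ from $e$. Let
$F=\gamma_0\times\dots\times\gamma_k\cong\R^{k+1}$, and let $T$ be its infinite
fundamental cycle. On $F$, the height is the $\ell^1$ norm of $\R^{k+1}$. For an
integer $r\ge1$, put
$$z_r=\partial(T_{<r})=\langle T,r\rangle.$$
This cycle consists of cubes of level $r$, and $\|z_r\|\le Cr^k$. Consecutive
edges of $\gamma_i$ have different labels, so at each vertex $g$ of $F$ the fold
maps the link of $g$ in $F$ isomorphically onto $\partial L$. Hence
\begin{equation}\label{eq:flat}
c_gT=\pm[\partial L]\ \text{ if } g\in F,\qquad c_gT=0\ \text{ otherwise.}
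\end{equation}

\begin{proposition}[Cycles with no small avoidant filling]\label{prop:hard}
Let $0<R\le r$ and $M=\lfloor R/(3k+3)\rfloor$. Every $R$-avoidant cubical
filling $\beta$ of $z_r$ satisfies $\|\beta\|\ge M^{2k+2}$.
\end{proposition}

\begin{proof}
Since $X$ is contractible, $T_{<r}-\beta=\partial W$ for a finite
$(k+2)$-chain $W$. Let $g$ be a vertex in $B_R$. Then $g$ is not a vertex of
$\beta$, and $h(g)<r$, so $\partial c_gW=-c_gT$. By \eqref{eq:flat} and the
uniqueness of fillings in $L$,
\begin{equation}\label{eq:W}
c_gW=\pm[L]\ \text{ if } g\in F\cap B_R,\qquad
c_gW=0\ \text{ if } g\in B_R\setminus F.
\end{equation}
Write $\sigma=(v_0,\dots,v_{k+1})$ and $\tau=(v_0,\dots,v_k)$. To each pair
$x,y\in\{0,\dots,M-1\}^{k+1}$ we will assign a different cube of $\beta$.

{\em First we find a cube of $W$.} Let $p=\prod_i(a_ib_i)^{x_i}\in F$. For
$u\in\Z^{k+2}$, let $w(u)$ be the coefficient of $[p\sigma^u;\sigma]$ in $W$. By
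\eqref{eq:corner}, the coefficient of $\sigma$ in $c_{p\sigma^u}W$ is the mixed
difference
$$\sum_{\epsilon\in\{0,1\}^{k+2}}(-1)^{|\epsilon|}w(u-\epsilon).$$
Sum this over the box given by $|u_i|\le y_i$ for $i\le k$ and $u_{k+1}=0$. The
corresponding vertices $p\sigma^u$ lie in $B_R$ by the choice of $M$. Only $p$
itself lies in $F$, because $\sigma$ is disjoint from $\partial L$. So the sum
is $\pm1$ by \eqref{eq:W}. On the other hand, it telescopes to a signed sum of
values $w(u)$ with
$$u_i\in\{y_i,-y_i-1\}\ \text{ for } i\le k,\qquad u_{k+1}\in\{0,-1\}.$$
Fix such a $u$ with $w(u)\ne0$.

{\em Next we follow this cube to $\beta$.} As $\tau$ is an interior face of
codimension one, its link in $L$ consists of $v_{k+1}$ and one other vertex.
These are not adjacent, so they generate a free group $K$. For $g\in p\sigma^uK$
and $v\in\lk\tau$, regard the cubes $[g;\tau]$ as vertices and the cubes
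$[g;\tau,v]$ as edges. They form a copy of the Cayley tree of $K$, and no other
$(k+2)$-cube has one of these $[g;\tau]$ as a face. The chain $W$ restricts to a
finite $1$-chain in this tree, which is nonzero since $w(u)\neq0$. Such a chain
has nonzero boundary. Hence $\partial W$ contains a cube $[g;\tau]$ with
$g\in p\sigma^uK$. No edge of $F$ is labeled $v_0$, so this cube occurs in
$\beta$.

{\em Finally, the cube determines $x$ and $y$.} Its lowest vertex is $g$. For
$i\le k$, the exponent sum of $v_i$ in $g$ is $u_i$, which determines $y_i$. At
least one of $a_i$ and $b_i$ is not in $\lk\tau$, and its exponent sum in $g$ is
$x_i$. So $\beta$ contains at least $M^{2k+2}$ distinct cubes.
\end{proof}

\begin{theorem}[Sharpness for kernels]\label{thm:bbsharp}
If $k\ge1$ and $A$ is a $k$-orthoplex group, then
$\delta_H^k(l)\asymp l^{2(k+1)/k}$.
\end{theorem}

\begin{proof}
Since $L$ is contractible, Theorem~\ref{thm:bb} applies. The cycle $a_0^{-r}z_r$
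lies in $N$ and has norm at most $Cr^k$. Any filling of it in $N$ translates to
a filling of $z_r$ in $\{h\ge r\}$, which is $r$-avoidant. By
Proposition~\ref{prop:hard}, its norm is at least
$\lfloor r/(3k+3)\rfloor^{2k+2}$.
\end{proof}

\section{Divergence in RAAGs}\label{sec:div}

Now let $f=|\cdot|$. We first identify the range in which divergence is defined.
The criterion is due to Brady and Meier \cite{BM}, and orthants give a quick
proof.

\begin{lemma}[Acyclicity at infinity]\label{lem:infty}
We have $k\le\divdim(A)$ if and only if $S(L)$ is $k$-acyclic. In that case
every $L_g$ is $k$-acyclic.
\end{lemma}

\begin{proof}
The set $X\setminus B_r$ deformation retracts onto the union of the cubes it
contains: for each level below $r$ in increasing order, project the cubes of
that level from their lowest vertices onto their upper faces. So we may test the
definition of $\divdim$ on cubical chains.

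If $S(L)$ is $k$-acyclic, so are its retracts $L_g$, and
Theorem~\ref{thm:push} provides avoidant fillings with $\rho=1$. Conversely, let
$\zeta$ be a cycle of dimension at most $k\le\divdim(A)$ in $S(L)=L_e$, and let
$T=O_e(\zeta)$. For an integer $r\geq1$, the cycle $\partial(T_{<r})$ is
$r$-avoidant, so it bounds a chain $\beta$ that misses $e$. Write
$T_{<r}-\beta=\partial W$. Then $\zeta=c_e(T_{<r}-\beta)=-\partial c_eW$ is a
boundary.
\end{proof}

\begin{theorem}[Sharp bounds on divergence]\label{thm:div}
If $0\le k\le\divdim(A)$, then
$$r^{k+1}\preceq\Div^k(A)\preceq r^{2k+2}.$$
For every $k\geq 0$, the groups $\Z^d$ with $d\ge k+2$ attain the lower bound,
and all $k$-orthoplex groups attain the upper bound.
\end{theorem}

\begin{proof}
{\em The upper bound.} Take $\rho=1/2$ and $r\ge2n$. For $k\ge1$, let $z$ be an
$r$-avoidant cycle of mass at most $\alpha r^k$. By Theorem~\ref{thm:ff}, at a
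cost of $O(r^k)$ we may replace $z$ by an $r/2$-avoidant cubical cycle of norm
$O(r^k)$. By Theorem~\ref{thm:iso}, this bounds a chain of norm $O(r^{k+1})$.
Lemma~\ref{lem:infty} lets us apply Theorem~\ref{thm:push} with
$t=D=\lceil r/2\rceil$, which gives an $r/2$-avoidant filling of norm
$O(r^{2k+2})$.

For $k=0$, move the two points outward to vertices and join these by an edge
path of length $O(r)$ through $e$. Pushing gives an avoidant $1$-chain of norm
$O(r^2)$, whose support contains a path between the two vertices.

{\em The lower bound.} For $k=0$, take opposite points on the axis of a
generator. Let $k\ge1$. The complex $S(L)$ has nonzero homology in degree
$\dim L$, carried by the sphere over a top-dimensional simplex. Thus $\dim L>k$,
and $X$ contains a standard flat $\R^{k+1}$ through $e$. Killing the other
generators induces a $1$-Lipschitz retraction onto this flat. The boundary of a
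Euclidean cube of side $r$ in the flat, placed far from $e$, is therefore an
$r$-avoidant cycle of mass $(2k+2)r^k$ all of whose fillings have mass at least
$r^{k+1}$.

{\em Free abelian groups.} Here $X=\R^d$ and $S(L)$ is a $(d-1)$-sphere, so
$k\le\divdim(\Z^d)$. By dilation,
$\ddiv^k_{1/2,\alpha}(r)=(r/2d)^{k+1}\ddiv^k_{1/2,\alpha}(2d)$. The last factor
is finite by the proof of the upper bound.

{\em Orthoplex groups.} We first check that $k\le\divdim(A)$. In the augmented
chain complex of $S(L)$, change basis by replacing each pair $v,v^{-1}$ with $v$
and $v-v^{-1}$ in all joins. Since $v-v^{-1}$ is a reduced cycle, the complex
splits as
$$\widetilde C_*(S(L))\cong\bigoplus_\tau\widetilde C_{*-|\tau|}(\lk_L\tau),$$
where $\tau$ ranges over the simplices of $L$, including the empty one, and
$|\tau|$ is its number of vertices. In a triangulated $(k+1)$-ball, $\lk_L\tau$
can have homology only in degree $k+1-|\tau|$. So $S(L)$ is $k$-acyclic, and
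Lemma~\ref{lem:infty} applies.

The cycle $z_{\lceil r\rceil}$ of \S\ref{sec:bb} is $r$-avoidant and has mass at
most $Cr^k$ for $r\ge1$. (When $k=0$ it is a pair of vertices, and shortening
the two rays by less than $1$ puts them at distance exactly $r$ from $e$.) Fix
$\rho\in(0,1]$. By Theorem~\ref{thm:ff}, any $\rho r$-avoidant Lipschitz filling
$\beta$ yields a $(\rho r-n)$-avoidant cubical filling of norm at most
$C\mass\beta$. For large $r$, Proposition~\ref{prop:hard} now gives
$$C\mass\beta\ge\left\lfloor\frac{\rho r-n}{3k+3}\right\rfloor^{2k+2}.$$
Hence $\Div^k(A)\succeq r^{2k+2}$.
\end{proof}

\end{document}
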